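\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Cluster parking functions: \\ the full automorphism group and its fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dih}{Dih}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
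\DeclareMathOperator{\rk}{rk}

\newcommand{\RRR}{\mathbf{R}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\VC}{V_{\mathbb{C}}}

\begin{document}

\maketitle

\begin{abstract}
Josuat-Vergès constructed a dihedral group of automorphisms of the complex of cluster parking functions. We determine the full automorphism group of this complex, for every finite Coxeter group and every Fuß parameter. In the irreducible case of rank at least $2$, it is an explicit group of linear and antilinear isometries of the complexified geometric representation, in which the complex embeds equivariantly. We then prove that the fixed points of every automorphism form a homotopy Cohen-Macaulay complex. This settles, in greater generality, a conjecture of Josuat-Vergès about symmetric groups. The corresponding statement for pairs of commuting automorphisms is false.
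\end{abstract}

\section{Introduction}

\subsection{From the dihedral symmetry to the full automorphism group}

Let $W$ be a finite irreducible real reflection group of rank $n\geq 2$, with geometric representation $V$ and Coxeter number $h$. Fix an integer $m\geq 1$ and put
\[
   N:=mh+2.
\]
Douvropoulos and Josuat-Vergès~\cite{djv1,djv2} attach a parabolic subgroup $W_{\underline f}$ to each face $f$ of Fomin and Reading's {\it generalized cluster complex} $\Gamma^{(m)}$~\cite{fr}. The pairs $(f,wW_{\underline f})$ are the faces of a simplicial complex $\CPF^{(m)}$, the complex of {\it cluster parking functions}. It comes with an action of $W$ and a projection $p$ to $\Gamma^{(m)}$. For a symmetric group, its faces are dissections of the $N$-gon with labels in the inner polygons. (See~\cite{chataland} for a recent generalization beyond the setting considered here.)

The main theorem of~\cite{jv2}, Theorem~1.2 there, lifts the rotation $\mathcal{R}$ and the reflection $\mathcal{S}$ of $\Gamma^{(m)}$ to automorphisms $\RRR$ and $\SSS$ of $\CPF^{(m)}$ that generate a dihedral group. These lifts are unique up to the center of $W$, among automorphisms that are compatible with $p$ and commute with $W$. Our first result classifies the automorphisms with neither hypothesis.

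Let $\Diag$ be the automorphism group of the Coxeter graph. It acts on $V$ by permuting the simple roots (all roots have length $1$). Let $\widetilde W=W\rtimes\Diag$. Let $\chi:\widetilde W\to\{\pm1\}$ be the character that is trivial on $W$, and equals $-1$ on a diagram automorphism iff the latter exchanges the two color classes $\Pi_\circ,\Pi_\bullet$ of the Coxeter graph. On $\VC=V\otimes\bC$, consider the group
\[
   G:=\big\{\, z\mapsto \lambda\, a z,\;\; z\mapsto \lambda\, a\bar z \;:\; a\in\widetilde W,\ \lambda\in\bC,\ \lambda^N=\chi(a)^m \,\big\}.
\]

\begin{theo}\label{theo:aut}
There is an isomorphism $G\to\Aut(\CPF^{(m)})$ that extends the action of $W$, sends the scalar $e^{-2i\pi/N}$ to $\RRR$, and sends complex conjugation to $\SSS$. Moreover:
\begin{itemize}
\item $\Aut(\CPF^{(m)})$ has order $(mh+2)\cdot|W|\cdot|\Diag|$,
\item every automorphism is compatible with $p$, and this gives an exact sequence
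\[
   1\to W\to\Aut(\CPF^{(m)})\to\Aut(\Gamma^{(m)})\to 1,
\]
\item the centralizer of $W$ in $\Aut(\CPF^{(m)})$ is $\langle\RRR,\SSS\rangle$.
\end{itemize}
\end{theo}

For $\mathfrak S_k$ with $k\geq3$, the automorphism group is thus $\dih_{mk+2}\times\mathfrak S_k$, where $\dih_N$ has order $2N$. The subgroup generated by $W$, $\RRR$, $\SSS$ is proper exactly in types $D_{2k}$, $F_4$ and $I_2(2k)$. Reducible groups are treated in Proposition~\ref{prop:reducible}, which also shows that the abstract complex determines $W$ and $m$. The proof uses the determination of $\Aut(\Gamma^{(m)})$ in~\cite{jv1}.

\subsection{Fixed-point subcomplexes}

From now on we write $X=\CPF^{(m)}$. The faces that are stable under $g\in\Aut(X)$ form the face poset of a simplicial complex $X^g$, whose vertices are the $g$-orbits of vertices that are faces of $X$. Its geometric realization is the fixed-point set of $g$. Call a complex $Y$ {\it spherical} if it is $(\dim Y-1)$-connected. It is {\it homotopy Cohen-Macaulay} if the links of all its faces, including the empty face, are spherical. This implies that $Y$ is pure, and Cohen-Macaulay over every field.

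The main result of~\cite{djv2} says that $X$ is Cohen-Macaulay. In~\cite[Section~8.1]{jv2}, the same is conjectured for $X^g$ when $W$ is a symmetric group, $m=1$, and $g\in\langle\RRR,\SSS\rangle\times W$.

\begin{theo}\label{theo:cm}
For every finite real reflection group $W$, every $m\geq1$, and every automorphism $g$ of $X=\CPF^{(m)}$, the complex $X^g$ is homotopy Cohen-Macaulay.
\end{theo}

One cannot replace $g$ with a noncyclic subgroup, nor $X$ with $\Gamma^{(m)}$ (see Section~\ref{sec:final}). The proof also gives dimensions. We write $\Fix(w)\subset V$ for the fixed space of $w$, and $W_w$ for the pointwise stabilizer of $\Fix(w)$.

\begin{theo}\label{theo:dim}
Let $W$ be irreducible of rank at least $2$. If $g\in G$ is $\bC$-linear, then $\dim X^g=\dim_\bC\ker(g-1)-1$. For $w\in W$, we have
\[
   \dim X^{w\SSS}+\dim X^{w\RRR\SSS}=\dim\Fix(w^2)-2.
\]
If $m$ is even, $\dim X^{w\SSS}=\dim\Fix(w)-1$. If $m$ is odd and $W_{w^2}$ has no irreducible factor of type $D_{2k}$ with $k\geq2$, then
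\[
   \dim X^{w\SSS}=\tfrac12\big(\dim\Fix(w^2)+|\Pi_\circ|-|\Pi_\bullet|\big)-1.
\]
\end{theo}

To prove these results, we embed the cone over $X$ as a $G$-stable subset $\XX\subset\VC$, using Bessis' work on the Lyashko-Looijenga map~\cite{bessis}. A straightening procedure, built on the expansions of Brady and Watt~\cite{bw}, then shows that $X^g$ is at least as connected as the complement of $e^{i\pi/N}\XX$ in the vector space $\VC^g$. The rest is a dimension count.

\subsection{Organization}

In Section~\ref{sec:cluster}, we encode cluster parking functions by periodic words. The action of $G$ is defined in Section~\ref{sec:action}, and Theorem~\ref{theo:aut} is proved in Section~\ref{sec:aut}. Section~\ref{sec:straight} is about straightening and Section~\ref{sec:embed} about the embedding. Theorems~\ref{theo:cm} and~\ref{theo:dim} are proved in Section~\ref{sec:fixed}. Section~\ref{sec:final} contains counterexamples and a consequence for the homology character.

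\section{The generalized cluster complex and periodic words}\label{sec:cluster}

Unless stated otherwise, $W$ is irreducible and $n\geq2$.

\subsection{The Coxeter plane}

Let $\Phi$ be the root system and $t_\alpha$ the reflection associated with $\alpha\in\Phi$. Let $c_\circ$ and $c_\bullet$ be the products of the simple reflections of each color, and $c=c_\bullet c_\circ$. Define {\it blocks} $\Pi_{(j)}$ for $j\in\bZ$ by
\[
   \Pi_{(0)}=-\Pi_\circ,\qquad \Pi_{(1)}=\Pi_\bullet,\qquad \Pi_{(j+2)}=c\,\Pi_{(j)}.
\]
By Steinberg~\cite{steinberg}, $\Pi_{(j+h)}=-\Pi_{(j)}$ and the blocks $\Pi_{(1)},\dots,\Pi_{(h)}$ partition the positive roots. Extend the scalar product bilinearly to $\VC$. There is a vector $\xi_0$, spanning the $e^{2i\pi/h}$-eigenspace of $c$, such that $\bar\xi_0=c_\circ\xi_0$ and
\begin{equation}\label{eq:phase}
   \langle\alpha,\xi_0\rangle\in\bR_{>0}\cdot i e^{-i\pi j/h}\qquad(\alpha\in\Pi_{(j)}).
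\end{equation}
For $s\in\bR$, put
\[
   \xi(s):=e^{2i\pi s/(Nh)}\xi_0,\qquad \eta(s):=\operatorname{Im}\big(e^{i\pi s/h}\xi_0\big).
\]
Then $\xi(s+N)=c\,\xi(s)$, $\eta(s+N)=(-1)^mc\,\eta(s)$, and
\begin{equation}\label{eq:cos}
   \langle\alpha,\eta(s)\rangle\in\bR_{>0}\cdot\cos\big(\pi(s-j)/h\big)\qquad(\alpha\in\Pi_{(j)}).
\end{equation}
Let $\varphi_1,\dots,\varphi_n$ be real basic invariants, with $\deg\varphi_n=h$. The others have smaller degree, so they vanish at $\xi_0$. We normalize by $\varphi_n(\xi_0)=1$, so that $\varphi_n(\xi(s))=e^{2i\pi s/N}$.

\subsection{Brady and Watt's expansions}

Let $\ell(w)=n-\dim\Fix(w)$ be the reflection length. The absolute order is given by $w\leq w'$ iff $\ell(w)+\ell(w^{-1}w')=\ell(w')$, and $\NC=[1,c]$. We use the following standard facts~\cite{bessisdual,bw}:
\begin{itemize}
\item $w\leq w'$ implies $W_w\subset W_{w'}$,
\item the roots in a minimal reflection factorization are linearly independent,
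\item $\pi\in\NC$ is determined by $\Fix(\pi)$,
\item any $n$ reflections with product $c$ generate $W$.
\end{itemize}
Let $\Phi_w$ be the root system of $W_w$. A {\it letter} is a pair $(j,\alpha)$ with $j\in\bZ$ and $\alpha\in\Pi_{(j)}$. We call $j$ its {\it position}. A {\it window} is a set $J$ of $h$ consecutive integers. The set $\Phi(J)=\bigcup_{j\in J}\Pi_{(j)}$ is then a positive system, for which $c$ is again a bipartite Coxeter element. So~\cite[Corollary~7.7 and Section~8]{bw} give the following (see also~\cite[Section~2]{abmw}).

\begin{prop}[Brady and Watt]\label{prop:bw}
Let $J$ be a window. Each vector $v$ in the cone spanned by $\Phi(J)$ has a unique {\em expansion} $v=\sum_{i=1}^q r_i\alpha_i$, where $r_i>0$, the $(j_i,\alpha_i)$ are letters with $j_1\leq\dots\leq j_q$ in $J$, and $t_{\alpha_q}\cdots t_{\alpha_1}$ is an element of $\NC$ of length $q$. (Letters with the same position commute, and their order is irrelevant.) Moreover:
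\begin{enumerate}[label=(\roman*)]
\item If $\pi\in\NC$ and $v$ is in the cone spanned by $\Phi(J)\cap\Phi_\pi$, then $t_{\alpha_q}\cdots t_{\alpha_1}\leq\pi$.
\item If $v$ is also in the cone spanned by $\Phi(J+1)$, its expansions for $J$ and $J+1$ coincide.
\end{enumerate}
\end{prop}

Item (ii) holds because both are expansions in the cluster fan of $\Phi(J)$, whose rays include $\Phi(J+1)$.

\subsection{Cluster parking functions as words}

Let $\tau(j,\alpha):=(j+N,(-1)^mc\,\alpha)$. The vertices of $\Gamma^{(m)}$ identify with the $\tau$-orbits of letters. Indeed, the letters with positions $0,\dots,N-1$ are, up to sign, the $N$ blocks of colored roots in~\cite[Section~2.3]{jv2}. For a set $f$ of $k$ vertices, let $f_{(j)}$ be the product of the reflections of its letters in position $j$, and
\[
   \underline f:=f_{(0)}f_{(1)}\cdots f_{(N-1)}\,c.
\]
By Tzanaki~\cite{tzanaki}, $f$ is a face iff $\ell(\underline f)=n-k$. The faces of $X$ are the pairs $(f,wW_{\underline f})$, and the subfaces of this pair are the $(f',wW_{\underline{f'}})$ with $f'\subset f$. We need a version of this definition where the letters are in any order. (Compare with the dual subword complexes of~\cite{stw}.)

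\begin{defi}
A {\it word} of length $k\geq1$ is a sequence of letters $\beta_i=(j_i,\alpha_i)$, $i\in\bZ$, with $\beta_{i+k}=\tau\beta_i$, together with a subset $K_i\subset W$ placed in the {\it gap} between $\beta_i$ and $\beta_{i+1}$ for each $i$. Writing $t_i=t_{\alpha_i}$ and $\varpi_i=t_{i+1}\cdots t_{i+k}\,c$, we require:
\[
   \ell(\varpi_i)=n-k,\qquad K_i\in W/W_{\varpi_i},\qquad K_i=K_{i-1}t_i.
\]
Words are considered up to shifting indices. The empty word has a single gap, containing $W$. A {\it weighted word} has in addition weights $r_i=r_{i+k}>0$. A word is {\it sorted} if its positions weakly increase.
\end{defi}

Since $\varpi_i=t_i\varpi_{i-1}t_i$, it suffices to check the length and to choose the coset in a single gap. Note also that $K_{i+k}=K_i\varpi_ic^{-1}=K_ic^{-1}$.

Faces of $X$ are the same as sorted words, up to permuting letters with the same position: $wW_{\underline f}$ is the coset in the gap between negative and nonnegative positions. In the same way, sorted weighted words are the points of $\Cone(X)$, the cone over the geometric realization of $X$. We denote its apex by $0$.

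A {\it factor} of a word is a sequence of at most $k$ consecutive letters. When we modify a factor, we also modify all its translates under $\tau$.

\begin{lemm}\label{lemm:subst}
In a word, replace a factor whose reflections have product $y$ by $q$ letters whose reflections have product $y'$, where $y'\leq y$ and $\ell(y')=q$. There is a unique word with these letters such that, in each gap not interior to a replaced factor, the new coset contains the old one.
\end{lemm}

\begin{proof}
In the gap just after the factor, the old and new elements are $\varpi=y_0cy$ and $\varpi'=y_0cy'$, where $y_0$ is a product of $k-\ell(y)$ reflections. So $\ell(\varpi')\geq n-k+\ell(y)-q$. As $\varpi'=\varpi\,y^{-1}y'$, equality holds and $\varpi\leq\varpi'$. Replace the coset $K$ in this gap by $KW_{\varpi'}$. The other inclusions follow from $K_i=K_{i-1}t_i$ and $K_{i+k}=K_ic^{-1}$.
\end{proof}

In particular, letters can be deleted. For sorted words, this amounts to taking subfaces.

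\section{\texorpdfstring{The action of $G$}{The action of G}}\label{sec:action}

Let $g\in G$ be given by $(\lambda,a)$. A {\it lift} of $g$ is a triple $(\iota,\nu,b)$, where $\iota(s)=\pm s+k$ with $k\in\bZ$, $b\in W$ and $\nu=\pm b^{-1}a$, such that
\begin{equation}\label{eq:lift}
   g\,\xi(s)=b\,\xi(\iota s),\qquad \nu\,\eta(s)=\eta(\iota s)\qquad(s\in\bR).
\end{equation}
By~\eqref{eq:cos}, this implies $\nu\,\Pi_{(j)}=\Pi_{(\iota j)}$. It also implies $\nu c\nu^{-1}=c^{\pm1}$ (with the sign of the slope of $\iota$), since both sides agree on the regular vector $\xi_0$.

\begin{lemm}
Each $g\in G$ has a lift. It is unique up to iterating the operation $(\iota,\nu,b)\mapsto(\iota+N,(-1)^mc\nu,bc^{-1})$ or its inverse.
\end{lemm}

\begin{proof}
Applying $\varphi_n$ to~\eqref{eq:lift} determines $\iota$ modulo $N$. Then $\iota$ determines $b$ and $\nu$. Lifts compose by the rule $(\iota_1\iota_2,\nu_1\nu_2,b_1\nu_1b_2\nu_1^{-1})$, so it remains to lift generators. In the following table, $\delta,\delta'\in\Diag$ with $\chi(\delta)=1$ and $\chi(\delta')=-1$.
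\[
\begin{array}{c|ccccc}
 g & w\in W & e^{-2i\pi/N} & z\mapsto\bar z & \delta & e^{i\pi m/N}\delta'\\ \hline
 \iota(s) & s & s-h & -s & s & s-1\\
 \nu & 1 & -1 & -c_\circ & \delta & c_\circ\delta'\\
 b & w & 1 & c_\circ & 1 & c_\circ
\end{array}
\]
The last three columns use $\bar\xi_0=c_\circ\xi_0$, $\delta\xi_0=\xi_0$ and $\delta'\xi_0=e^{-i\pi/h}\bar\xi_0$. The last two of these equalities follow from~\eqref{eq:phase}, as $\delta\Pi_{(j)}=\Pi_{(j)}$ and $\delta'\Pi_{(j)}=\Pi_{(h+1-j)}$.
\end{proof}

Let $g$ act on weighted words by
\[
   (j,\alpha)\mapsto(\iota j,\nu\alpha),\qquad K\mapsto b\,\nu K\nu^{-1},
\]
keeping the weights, and reversing the order of the letters if $\iota$ is decreasing. Since $\varpi_i^{-1}=t_i\cdots t_{i-k+1}c^{-1}$, the element $\varpi$ of a gap becomes $\nu\varpi^{\pm1}\nu^{-1}$, so the result is a word. It doesn't depend on the lift. This group action preserves sorted words and commutes with deletion, so $G$ acts on $X$.

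The scalar $e^{-2i\pi/N}$ sends $(f,K)$ to $(\mathcal R(f),Kf_{(0)}\cdots f_{(h-1)})$, and conjugation sends it to $(\mathcal S(f),Kf_{(0)}c_\circ)$. These are the definitions of $\RRR$ and $\SSS$ in~\cite[Section~6]{jv2}.

\begin{prop}\label{prop:faithful}
The group $G$ has order $N\cdot|W|\cdot|\Diag|$ and acts faithfully on $X$.
\end{prop}

\begin{proof}
An element of $G$ determines $(\lambda,a)$ up to a common sign. Both signs occur, because $-1\in\widetilde W$ and $\chi(-1)=(-1)^h$. This gives the order.

If $g$ acts trivially, then $\iota j\equiv j \bmod N$ for all $j$, so we can take $\iota=\mathrm{id}$. Then $\nu$ fixes every root, so $\nu=1$. Thus $b^{-1}g$ has the form $z\mapsto\lambda z$ or $z\mapsto\lambda\bar z$. It fixes every $\xi(s)$, so $g=b\in W$. Finally, $W$ acts freely on facets.
\end{proof}

\section{\texorpdfstring{Automorphisms of $\CPF$}{Automorphisms of CPF}}\label{sec:aut}

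We write $X(W)$ when the group needs to be specified. In rank $1$, this complex consists of $2m+2$ points. For a reducible group, it is the join of the complexes of the irreducible factors.

Two distinct facets are {\it mates} if they have the same image under $p$ and share a face of codimension $1$. The main step is to recognize mates from the simplicial structure alone.

\subsection{Links}

The next two lemmas are essentially~\cite[Proposition~3.6]{djv2} and~\cite[Lemma~7.1]{jv2}.

\begin{lemm}\label{lemm:link}
The link of $(f,wW_{\underline f})$ is isomorphic to $X(W')$, where $W'$ is a standard parabolic subgroup conjugate to $W_{\underline f}$. The isomorphism and its inverse preserve mates.
\end{lemm}

\begin{proof}
By induction, it suffices to treat a vertex. As $\gcd(h,N)\leq2$, a power of $\RRR$ brings it to position $0$ or $N-1$. It then lies above a negative simple root $-\alpha$. Let $t=t_\alpha$, and let $W'$ be generated by the other simple reflections. The link of $-\alpha$ in $\Gamma^{(m)}$ is $\Gamma^{(m)}(W')$ by~\cite[Section~3]{fr}. For a face $f'$ of this link, the noncrossing partition obtained by multiplying its reflections is the same in $W$ and in $W'$, since it is determined by its fixed space.

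Let $\varpi$ be the element $\underline{f'}$ computed in $W'$, and $f''=f'\cup\{-\alpha\}$. In position $N-1$ we get $\underline{f''}=\varpi$, and in position $0$ we get $\underline{f''}=t\varpi t$. Accordingly, $(f',K)\mapsto(f'',K)$ or $(f',K)\mapsto(f'',Kt)$ identifies $X(W')$ with the link of a vertex above $-\alpha$. The group $W$ permutes these vertices transitively.
\end{proof}

\begin{lemm}\label{lemm:gen}
The mates of a facet $(f,\{w\})$ are the $(f,\{wt\})$, where $t$ is one of the reflections $\underline{f\setminus\{\beta\}}$, $\beta\in f$. These $n$ reflections generate $W$.
\end{lemm}

\begin{proof}
The first statement is immediate from the definitions. Let $t_1,\dots,t_n$ be the reflections of $f$, ordered so that $t_1\cdots t_nc=1$. Deleting the $i$th one gives $t_1\cdots t_{i-1}t_it_{i-1}\cdots t_1$. These elements generate the same group as the $t_i$.
\end{proof}

\subsection{Rank two}

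The graph $X(I_2(h))$ has $h(mh+2)$ vertices. This includes the reducible case $h=2$, so for fixed $m$ the graph determines $h$.

\begin{lemm}\label{lemm:rank2}
If $h\geq3$, every automorphism of $X(I_2(h))$ preserves mates.
\end{lemm}

\begin{proof}
We first describe the graph. Measure angles in $V$ in units of $\pi/h$, so that the reflection $t_j$ of the unique root in $\Pi_{(j)}$ has its mirror at angle $j$. Then $t_jc=t_{j-1}$. Let $\omega_j$ be the unit vector at angle $j-1$.

A vertex is given by a position $j$ and the coset $K\in W/\langle t_{j-1}\rangle$ in the gap before it. Record it as $(j,y)$, where $y-1$ is the angle of the vector $K\omega_j$. As $Kc^{-1}\omega_{j+N}=(-1)^mK\omega_j$, the vertex set becomes
\[
   \{(j,y)\in\bZ^2: j\equiv y \bmod 2\}/\mathcal L,\qquad \mathcal L=\bZ(0,2h)+\bZ(N,mh).
\]
An edge is given by positions $j$ and $j'=j+1+ih$ with $0\leq i\leq m$, and an element $w$ in the gap between them. Its endpoints are recorded by $wt_j\omega_j$ and $w\omega_{j'}$. So we have the Cayley graph with generators
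\[
   e_{i,\epsilon}=(1+ih,\;ih+\epsilon),\qquad 0\leq i\leq m,\quad\epsilon=\pm1.
\]
At each vertex, the pairs of mates are the edges $e_{i,+}$ and $e_{i,-}$.

Suppose that $(lh,lh+y)\in\mathcal L$ with $|l|\leq2m$ and $|y|\leq4$. Then $lh\in\{0,\pm N\}$, so $l=0$ because $h$ doesn't divide $N$. Then $y=0$ because $2h>4$. So the generators are distinct, and two differences of generators that agree modulo $\mathcal L$ agree in $\bZ^2$. It follows that the number of common neighbors of $v+e_{i,\epsilon}$ and $v+e_{i',\epsilon'}$ is
\[
   m+1-|i-i'|\quad\text{if }\epsilon\neq\epsilon',\qquad\qquad 2(m+1-|i-i'|)\quad\text{if }\epsilon=\epsilon'.
\]

Let $m\geq2$. Join two neighbors of $v$ when they have exactly $2m$ common neighbors. As $2m>m+1$, we get two paths, one for each sign. The mates at $v$ are given by the pairs of neighbors that lie on different paths and have $m+1$ common neighbors. This description is intrinsic.

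Let $m=1$. Modulo $\mathcal L$, the generators are $(\pm1,\pm1)$. By the count above, the only $4$-cycles are the squares of this grid. An automorphism thus extends to an isometry of the flat torus $\bR^2/\mathcal L$, whose linear part preserves both $\mathcal L$ and the set of generators. If this linear part preserves each coordinate axis, mates are preserved. Otherwise it exchanges the axes, so that $(2h,0)\in\mathcal L$. This is impossible, as $\mathcal L$ meets the first axis in $\bZ(2h+4,0)$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:descend}
Let $W,W'$ be irreducible of rank at least $2$. Each isomorphism $\phi:X(W)\to X(W')$ induces, via $p$, an isomorphism $\Gamma^{(m)}(W)\to\Gamma^{(m)}(W')$.
\end{prop}

\begin{proof}
Let $(f,\{w\})$ and $(f,\{wt\})$ be mates, where $t=\underline{f\setminus\{\beta\}}$. As $t$ isn't central, Lemma~\ref{lemm:gen} gives $\beta'\in f$ such that $\underline{f\setminus\{\beta'\}}$ doesn't commute with $t$. The parabolic subgroup of $f\setminus\{\beta,\beta'\}$ contains both reflections, so it is irreducible of rank $2$. Apply Lemmas~\ref{lemm:link} and~\ref{lemm:rank2} to the link of the corresponding common subface and to its image. We get that $\phi$ preserves mates, and so does $\phi^{-1}$.

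Consider the equivalence relation on vertices generated by $v\sim v'$ whenever there are mates of the form $F\cup\{v\}$ and $F\cup\{v'\}$. By Lemma~\ref{lemm:gen}, the facets above a given cluster are connected by chains of mates. So $v\sim v'$ iff $p(v)=p(v')$. Thus $\phi$ induces a bijection between the vertex sets of the cluster complexes. It is an isomorphism because $p$ is surjective on faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:aut}]
The previous proposition gives a morphism $\Aut(X)\to\Aut(\Gamma^{(m)})$. Its kernel is $W$ by~\cite[Lemma~7.2]{jv2}, and we recall the reason. By Lemma~\ref{lemm:gen}, an element of the kernel acts on the facets above $f$ as some $u_f\in W$. Let $f,f'$ be adjacent clusters and $t=\underline{f\cap f'}$. Then $u_f^{-1}u_{f'}\in\{1,wtw^{-1}\}$ for all $w\in W$. As $t$ isn't central, $u_f=u_{f'}$. We conclude because the adjacency graph of clusters is connected~\cite{at}.

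By the main result of~\cite{jv1}, $\Aut(\Gamma^{(m)})$ has order $N\cdot|\Diag|$. So $|\Aut(X)|\leq N\cdot|W|\cdot|\Diag|$. Proposition~\ref{prop:faithful} now gives the isomorphism, the order, and the exact sequence. Lastly, an element of $G$ commutes with $W$ iff $a=\pm1$, which means that it lies in $\langle\RRR,\SSS\rangle$.
\end{proof}

\begin{prop}\label{prop:reducible}
Let $W,W'$ be nontrivial finite real reflection groups. If $\CPF^{(m)}(W)$ and $\CPF^{(m')}(W')$ are isomorphic, then $m=m'$, and each isomorphism sends the complex of an irreducible factor onto the complex of an irreducible factor of the same type.
\end{prop}

So $\Aut(X(W))=\prod_i\Aut(X(W_i))\wr\mathfrak S_{k_i}$ when $W=\prod_iW_i^{k_i}$ with the $W_i$ irreducible of distinct types. Here $\Aut(X(A_1))=\mathfrak S_{2m+2}$.

\begin{proof}
A face of codimension $1$ lies in $2m+2$ facets, so $m=m'$. Two nonadjacent vertices are in the same factor. In a facet $F$, join two vertices $v,v'$ if the link of $F\setminus\{v,v'\}$ is of irreducible type, {\it i.e.}, has more than $4m+4$ vertices. This holds if the corresponding reflections of Lemma~\ref{lemm:gen} don't commute, and fails if $v,v'$ are in different factors. The connected components of this graph are thus the intersections of $F$ with the factors, and the partition of vertices into factors is intrinsic.

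By Proposition~\ref{prop:descend}, corresponding factors have the same group order (the number of facets above a cluster). They have the same rank too, and these two numbers determine an irreducible type in the classification.
\end{proof}

\section{Straightening of words}\label{sec:straight}

A word is {\it admissible} if $j_i-j_{i'}<h$ whenever $i<i'$. This property is preserved by deletion and by $G$. The {\it sum} of a factor of a weighted word is the vector $\sum r_i\alpha_i$.

\begin{prop}\label{prop:straight}
There is a $G$-equivariant map $\st$ from admissible weighted words to $\Cone(X)$ such that:
\begin{enumerate}[label=(\roman*)]
\item A sorted word is sent to the point that it represents. Only the empty word is sent to $0$.
\item Suppose that a period of each of two words is cut into the same number of factors, and that corresponding factors lie in a common window and have the same sum. Suppose also that the cosets at the beginning of the two periods intersect. Then the two words have the same image.
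\item For a fixed word of length $k$, the image is a continuous function of the weights in $\bR_{\geq0}^k$, where letters of weight $0$ are deleted.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a $\tau$-invariant total order on letters that refines the order of positions. If $\beta_i>\beta_{i+1}$, these letters lie in a window. A {\it move} replaces them by the expansion of their sum, written in increasing order. The result is a word, by Proposition~\ref{prop:bw}(i) and Lemma~\ref{lemm:subst}.

If $j_i=j_{i+1}$, the move just exchanges the two letters. Otherwise it produces one root, or two consecutive roots, of the rank $2$ system $\Phi_{t_{i+1}t_i}$. They lie in the cone spanned by $\alpha_i$ and $\alpha_{i+1}$. By~\eqref{eq:phase}, a root interior to this cone has its position strictly between $j_{i+1}$ and $j_i$. In all cases the new letters lie in the interval $[\beta_{i+1},\beta_i]$, so admissibility is preserved. If there are two new letters, the first one is smaller than $\beta_i$.

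{\it Termination.} In an infinite sequence of moves, the length $k$ is eventually constant. From then on, $M_i=\max_{l\leq i}\beta_l$ never increases and $\min_{l\geq i}\beta_l$ never decreases. So each $\beta_i$ takes finitely many values, and all the $M_i$ are eventually constant. Choose $i$ with $M_i>M_{i-1}$. Then $\beta_i=M_i>\beta_{i-1}$ forever, so the gap between these letters is never involved in a move. Each move thus decreases $(\beta_i,\dots,\beta_{i+k-1})$ lexicographically, a contradiction. Note that this argument doesn't use the weights.

{\it Confluence.} By termination and uniqueness of expansions, a factor lying in a window can be turned into the expansion of its sum by moves inside this factor. Two moves that involve disjoint pairs of indices modulo $k$ commute. If two different moves overlap, we have $\beta_i>\beta_{i+1}>\beta_{i+2}$, which forces $k\geq3$. These three letters lie in a window by admissibility, so after either move we can reach the expansion of their sum. In both situations the resulting cosets agree, as we see in a gap outside the modified factors. By Newman's lemma~\cite{newman}, each admissible weighted word has a unique normal form. It is sorted, and we let $\st$ be the corresponding point of $\Cone(X)$.

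Item (i) is now clear. For (ii), turn each factor into its expansion. The two results have the same letters, and their cosets in one gap intersect, so they are equal. If two words are related by a move, their images under $g\in G$ satisfy the hypothesis of (ii). Together with (i), this gives equivariance.

For (iii), we use induction along unweighted moves, which is allowed by termination. The statement is clear for a sorted word. Otherwise, let $j_i>j_{i+1}$. Cover $\bR_{\geq0}^k$ by finitely many closed cones, according to the pair of consecutive roots of $\Phi_{t_{i+1}t_i}$ between which $r_i\alpha_i+r_{i+1}\alpha_{i+1}$ lies. On each cone, (ii) shows that our function is a linear map followed by the analogous function for a word obtained by one move.
\end{proof}

\section{\texorpdfstring{An embedding of $\CPF$ in $\VC$}{An embedding of CPF}}\label{sec:embed}

\subsection{Bessis' theorem}

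The discriminant $\Disc$ of $W$, as a polynomial in $\varphi_1,\dots,\varphi_n$, can be normalized to be monic of degree $n$ in $\varphi_n$~\cite[Theorem~2.4]{bessis}. For $x\in\VC$, let
\[
   L_x(u):=\Disc\big(\varphi_1(x),\dots,\varphi_{n-1}(x),\varphi_n(x)+u\big),\qquad
   Y_x:=\{z\in\VC:\varphi_i(z)=\varphi_i(x)\text{ for }i<n\}.
\]
The map $Y_x\to\bC$, $z\mapsto\varphi_n(z)-\varphi_n(x)$, is a Galois covering with group $W$, branched over the zeros of $L_x$.

For $s\in\bR$, the {\it ray} $s$ is $\bR_{>0}\,e^{2i\pi s/N}$. It is {\it occupied} if it contains a zero of $L_x$. An unoccupied ray has a unique lift $r\mapsto\zeta(r,s)$ to $Y_x$ such that $r^{-1/h}\zeta(r,s)\to\xi(s)$ as $r\to\infty$. This lift extends to $r=0$, and we put
\[
   K_s(x):=\{w\in W: w\,\zeta(0,s)=x\}.
\]
For any $s$, define $\pi_s(r)\in W$ via one-sided limits:
\[
   \zeta(r,s^+)=\pi_s(r)\,\zeta(r,s^-).
\]
This makes sense unless $re^{2i\pi s/N}$ is a zero, in which case we put $\pi_s(r):=\pi_s(r^-)$. Let $\pi_s:=\pi_s(0^+)$. We have
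\[
   \pi_{s+N}(r)=c\,\pi_s(r)\,c^{-1},\qquad K_{s^+}(x)=K_{s^-}(x)\,\pi_s^{-1}.
\]
The {\it label} of a zero $re^{2i\pi s/N}\neq0$ is $\pi_s(r^+)^{-1}\pi_s(r)$.

\begin{theo}[Bessis]\label{theo:bessis}
The polynomial map $x\mapsto L_x$ is finite. Let $L$ be monic of degree $n$, and let $s_0$ be a ray with no zero of $L$. For $x$ such that $L_x=L$, list the labels with $s_0<s<s_0+N$ by decreasing $s$, then by decreasing $r$. Add a last factor $\varpi$, the label of $0$, so that the product is $c$. Then:
\begin{enumerate}[label=(\roman*)]
\item The reflection length of each label is the multiplicity of the corresponding point as a zero of $L$. The stabilizer of $\zeta(0,s_0)$ is $W_\varpi$.
\item Each factorization of $c$ with these lengths comes from exactly one $W$-orbit of points $x$ such that $L_x=L$.
\end{enumerate}
\end{theo}

See~\cite[Sections~5--7, in particular Theorem~7.20]{bessis}, and~\cite{douvropoulos} for an exposition with a complete proof of finiteness. Our labels are the monodromies along a system of noncrossing paths that come radially from infinity, whereas these references use vertical paths. The two factorizations differ by Hurwitz moves, which are bijective. Translating $\varphi_n$ removes their convention that the zeros have sum $0$.

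\subsection{The embedding}

Let $r_1\geq\dots\geq r_q$ be the moduli of the zeros of $L_x$ on the ray $s$, with multiplicities. A family of roots $\alpha_1,\dots,\alpha_q$ is {\it adapted} to this ray if it is linearly independent and $\alpha_i\in\Phi_{\pi_s(r_i)}$ for all $i$. Such families exist by Theorem~\ref{theo:bessis}(i). Let $C_s(x)$ be the convex hull of the vectors
\[
   \sum_{i=1}^q r_i\,\langle\alpha_i,\eta(s)\rangle\,\alpha_i
\]
over all adapted families. Let $C(x)$ be the convex set of families $v=(v_s)_{s\in\bR}$ such that $v_s\in C_s(x)$ and $v_{s+N}=(-1)^mc\,v_s$. We identify $v$ with the function $t\mapsto\sum_se^{-|t-s|}v_s$. In this way, all the $C(x)$ lie in the Banach space $\mathcal B$ of bounded continuous maps $\bR\to V$.

By~\eqref{eq:cos}, $v_s$ is a nonnegative combination of roots of $\Phi_{\pi_s}$ with positions in the open interval
\[
   I_s:=(s-h/2,\;s+h/2),
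\]
which contains $h$ or $h-1$ integers. By Proposition~\ref{prop:bw}, $v_s$ has an expansion with positions in $I_s$, whose associated noncrossing partition is below $\pi_s$. Concatenate these expansions by increasing $s$, and use the cosets that contain the $K_s(x)$. This is a word, by Theorem~\ref{theo:bessis}(i) and Lemma~\ref{lemm:subst} (applied to minimal factorizations of the $\pi_s^{-1}$). It is admissible because the intervals $I_s$ are open of length $h$. Let
\[
   \st(x,v)\in\Cone(X)
\]
be its straightening.

This construction is $G$-equivariant. Indeed, $\varphi_1,\dots,\varphi_{n-1}$ generate the same algebra as all invariants of degree $<h$. So $g$ maps $Y_x$ to $Y_{gx}$, above an isometry of $\bC$ that fixes $0$. By~\eqref{eq:lift}, it sends the point $\zeta(r,s)$ of $x$ to $b$ times the point $\zeta(r,\iota s)$ of $gx$. So the data of $gx$ on the ray $\iota s$ are $\nu\pi_s(r)^{\pm1}\nu^{-1}$, $b\nu K_s(x)\nu^{-1}$ and $\nu C_s(x)$.

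\begin{lemm}\label{lemm:cont}
Let $x_k\to x$ and $v_k\in C(x_k)$. Along a subsequence, $v_k$ tends to some $v\in C(x)$, and $\st(x_k,v_k)\to\st(x,v)$.
\end{lemm}

\begin{proof}
Passing to a subsequence, we can assume the following:
\begin{itemize}
\item For some $s_0$, the occupied rays of $x_k$ in $[s_0,s_0+N]$ are $s_{k,1}<\dots<s_{k,l}$, and $s_{k,i}\to s_i\in(s_0,s_0+N)$.
\item The component of $v_k$ on the ray $s_{k,i}$ tends to a vector $u_i$.
\item The unweighted word of $(x_k,v_k)$, its decomposition in $l$ factors, and the coset $K_{s_0}(x_k)$ don't depend on $k$.
\end{itemize}
Then $v_k\to v$, where $v_s$ is the sum of the $u_i$ such that $s_i=s$.

Let $r>0$ be different from the moduli of the zeros of $L_x$. Compare the lifts, for $x$ and for $x_k$, of a short arc of radius $r$ across the ray $s$. For large $k$, we find that the element $\pi_s(r)$ of $x$ is the product of the elements $\pi_{s_{k,i}}(r)$ of $x_k$ with $s_i=s$, taken by decreasing $i$. Lengths add up in this product, by Theorem~\ref{theo:bessis}(i). Now take adapted families for these rays $s_{k,i}$, and discard the roots whose modulus tends to $0$. It follows that the remaining roots form an adapted family for the ray $s$ of $x$. Hence $v\in C(x)$.

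Each $u_i$ is a nonnegative combination of roots with positions in $I_{s_i}$, by~\eqref{eq:cos}. Also, $I_{s_i}\cap\bZ\subset I_{s_{k,i}}$ for large $k$. So the $i$th factor with its limit weights is the expansion of $u_i$, and its letters of nonzero weight have positions in $I_{s_i}$. By Proposition~\ref{prop:straight}(iii), $\st(x_k,v_k)$ tends to the straightening of this limit word. Finally, the point $\zeta(0,s_0)$ of $x_k$ tends to that of $x$, so $K_{s_0}(x_k)\subset K_{s_0}(x)$. Gather the factors with the same $s_i$, and apply Proposition~\ref{prop:straight}(ii): the limit is $\st(x,v)$.
\end{proof}

\begin{defi}
Let $\XX$ (respectively, $\XX'$) be the set of $x\in\VC$ such that $\pi_s$ fixes $\eta(s+h/2)$ (respectively, $\eta(s)$) for every $s$.
\end{defi}

Both sets are stable under $G$ and under positive scalars. Let $\mu:=e^{i\pi/N}$. As $\mu\,\xi(s)=\xi(s+h/2)$, multiplying $x$ by $\mu$ moves the labels from the ray $s$ to the ray $s+h/2$. So
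\[
   \XX'=\mu\XX.
\]
No root is orthogonal to both $\eta(s)$ and $\eta(s+h/2)$. So a point of $\XX\cap\XX'$ satisfies $L_x=u^n$, and by finiteness $\XX\cap\XX'=\{0\}$.

If $x\in\XX'$, then $C(x)=\{0\}$. Otherwise some $\pi_s$ moves $\eta(s)$, so each adapted family on this ray contains a root that isn't orthogonal to $\eta(s)$. Then $\langle v_s,\eta(s)\rangle>0$ for all $v\in C(x)$. Therefore
\begin{equation}\label{eq:nonzero}
   \st(x,v)=0\iff v=0\iff x\in\XX'.
\end{equation}

\begin{prop}\label{prop:embed}
The set $\XX$ is closed and semialgebraic. For $x\in\XX$, the set $C(x)$ has a single element $v$. The map $x\mapsto\st(x,v)$ is a $G$-equivariant homeomorphism $\XX\to\Cone(X)$.
\end{prop}

\begin{proof}
By~\eqref{eq:nonzero} and Lemma~\ref{lemm:cont}, $\XX'$ is closed, and so is $\XX$. By~\eqref{eq:cos}, $x\in\XX$ iff each occupied ray is an integer $j$ with $\Phi_{\pi_j}\subset\pm\Pi_{(j)}$. Partition the points whose occupied rays are all integers, according to the sequence of multiplicities along each ray. These finitely many parts are semialgebraic, and the labels are locally constant on each of them. So $\XX$ is a union of connected components of parts, hence is semialgebraic.

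Let $x\in\XX$. The roots in a block are orthogonal, so the labels on the ray $j$ are the products of disjoint sets of reflections $t_\alpha$, $\alpha\in\Pi_{(j)}$. Thus $C(x)$ is a point, and its word is sorted. A root $\alpha$ that appears at modulus $r$ gives the letter $(j,\alpha)$ with weight $r\langle\alpha,\eta(j)\rangle$. The letters and weights are therefore equivalent to the data of $L_x$ and its labels, while the coset singles out $x$ in its orbit. By Theorem~\ref{theo:bessis}, our map is bijective. It is continuous by Lemma~\ref{lemm:cont}, and proper because $x\mapsto L_x$ is. So it is a homeomorphism.
\end{proof}

\section{Fixed-point subcomplexes}\label{sec:fixed}

For $g\in G$, put
\[
   d:=\dim_\bR\VC^g,\qquad \kappa(g):=\dim X^g+1,\qquad g':=\mu^{-1}g\mu.
\]
We have $g'=g$ if $g$ is linear, and $g'=\RRR g$ otherwise. By Proposition~\ref{prop:embed}, the fixed-point sets of $g$ in $\XX$ and in $\XX'$ have dimensions $\kappa(g)$ and $\kappa(g')$.

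\begin{prop}\label{prop:conn}
The complex $X^g$ is $(d-\kappa(g')-2)$-connected.
\end{prop}

\begin{proof}
Identify $\XX$ with $\Cone(X)$. Then $A:=\XX^g\setminus\{0\}$ is homeomorphic to $X^g\times\bR$. Let $B$ be a closed ball of dimension at most $d-\kappa(g')-1$, and $\gamma:\partial B\to A$ a continuous map. We have to extend $\gamma$ to $B$.

The set $A$ is disjoint from $(\XX')^g$, which is a closed semialgebraic subset of $\VC^g$ of codimension $d-\kappa(g')$. By general position, $\gamma$ extends to a map $\gamma:B\to\VC^g\setminus\XX'$. For $y\in B$, the set $C(\gamma(y))^g$ is convex, and it is nonempty by averaging. By Lemma~\ref{lemm:cont} and~\eqref{eq:nonzero}, the set
\[
   Z:=\{(y,v)\in B\times\mathcal B: v\in C(\gamma(y))^g\}
\]
is compact, and $(y,v)\mapsto\st(\gamma(y),v)$ is a continuous map $Z\to A$. As $A$ is an absolute neighborhood retract, this map has an extension $\Psi$ to a neighborhood of $Z$.

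Cellina's theorem~\cite{cellina} applies to a set-valued map from a compact metric space to a normed space, with compact graph and nonempty convex values. For each $\varepsilon>0$, it gives a continuous map $\sigma_\varepsilon:B\to\mathcal B$ whose graph lies within distance $\varepsilon$ of $Z$. Above $\partial B$ the fibers of $Z$ are single points, and by compactness $\sigma_\varepsilon$ converges uniformly to them. So the maps $B\to A$, $y\mapsto\Psi(y,\sigma_\varepsilon(y))$, converge to $\gamma$ uniformly on $\partial B$. For small $\varepsilon$, their restriction to $\partial B$ is homotopic to $\gamma$ in $A$. This completes the proof.
\end{proof}

So $X^g$ is spherical as soon as
\begin{equation}\label{eq:dim}
   \kappa(g)+\kappa(g')\leq d.
\end{equation}

\subsection{Rotations}

\begin{lemm}\label{lemm:linear}
Inequality~\eqref{eq:dim} holds if $g$ is linear.
\end{lemm}

\begin{proof}
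Take a $g$-stable face with $\kappa(g)$ orbits of vertices. It gives points $x\in\VC^g$ for which the zeros of $L_x$ lie on fixed rays, with one arbitrary modulus for each orbit. The Zariski closure of this family of polynomials has complex dimension $\kappa(g)$. It lies in the closure of the image of $\VC^g$ under a polynomial map, so $\kappa(g)\leq\dim_\bC\VC^g=d/2$.
\end{proof}

\subsection{Reflections}

Now let $g(z)=\lambda a\bar z$, so that $g^2=a^2$. Assume first that $a^2\in W$, and put
\[
   E:=\Fix(a^2)\otimes\bC,\qquad P:=W_{a^2}.
\]
The space $\VC^g$ is a real form of $E$. For $x\in\VC^g$, let $e(x):=n-\rk\Stab(x)$, where $\Stab(x)$ is the stabilizer in $W$. This is the number of nonzero zeros of $L_x$, with multiplicities. We say that $x$ is {\it generic} if $\Stab(x)=P$, {\it i.e.}, $e(x)=d$. Generic points are dense in $\VC^g$.

Modulo $N$, there are two real numbers $s$ that are fixed by a lift of $g$. We call them the {\it axial rays}. For each of them, choose a representative $s$ and let $(\iota_s,\nu_s,b_s)$ be the lift that fixes it. Write $\nu_s=\epsilon_sb_s^{-1}a$ with $\epsilon_s=\pm1$. For $x\in\VC^g$, define
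\[
   T(x):=\frac12\sum_{s\text{ axial}}\big(\tr(\nu_s)-\tr(\pi_s^{-1}\nu_s)\big),
\]
where traces are taken on $V$.

\begin{lemm}\label{lemm:orbits}
If $x\in\XX^g$, the face of $X$ that supports $x$ has $\frac12(e(x)+T(x))$ orbits under $g$. If $x\in(\XX')^g$, the face that supports $\mu^{-1}x$ has $\frac12(e(x)-T(x))$ orbits under $g'$.
\end{lemm}

\begin{proof}
The face has $e(x)$ vertices. Orbits have size $1$ or $2$, since $g^2\in W$ acts trivially on $\Gamma^{(m)}$. Fixed vertices can only come from axial rays. On such a ray $s$, the map $\frac12(1-\pi_s^{-1})$ is the orthogonal projection on the span of the roots of the face. So the term $s$ in $T(x)$ is the trace of $\nu_s$ on this span. In the first case, $g$ permutes these orthonormal roots via $\nu_s$. In the second case, $g'=\RRR g$ permutes them via $-\nu_s$. So the number of fixed vertices is $T(x)$, respectively $-T(x)$.
\end{proof}

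Let $z$ be a regular vector such that $gz\in Wz$. Put $\theta(z):=\tr(wa)$, where $w\in W$ is defined by $wgz=z$. The function $\theta$ is $W$-invariant and locally constant. For an axial ray $s$, the map $b_s^{-1}g$ sends $\zeta(r,s^-)$ to $\zeta(r,s^+)$. So, if $re^{2i\pi s/N}$ isn't a zero of $L_x$, we have
\begin{equation}\label{eq:theta}
   \tr\big(\pi_s(r)^{-1}\nu_s\big)=\epsilon_s\,\theta(z)\qquad\text{for all $z\in Y_x$ above $re^{2i\pi s/N}$.}
\end{equation}

\begin{lemm}\label{lemm:jump}
If $y\in\VC^g$ is close enough to $x\in\VC^g$, then $|T(y)-T(x)|\leq e(y)-e(x)$.
\end{lemm}

\begin{proof}
Fix $r>0$ smaller than the moduli of the nonzero zeros of $L_x$. By~\eqref{eq:theta}, $\tr(\pi_s(r)^{-1}\nu_s)$ is the same for $x$ and $y$. For $x$, we have $\pi_s=\pi_s(r)$. For $y$, there are $e(y)-e(x)$ nonzero zeros of modulus less than $r$. So passing from $\pi_s(r)$ to $\pi_s$ on the two axial rays takes at most $e(y)-e(x)$ reflections in total. Multiplying an orthogonal map by a reflection changes its trace by at most $2$.
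\end{proof}

The next proof uses Saito's primitive derivation $D=\partial/\partial\varphi_n$, seen as a rational vector field on $\VC$. (Similar orders of vanishing along flats appear in~\cite{afs}.) For an irreducible parabolic subgroup $Q$, let $V_Q$ be the span of its roots, $h_Q$ its Coxeter number, and $\varphi_Q$ a real basic invariant of degree $h_Q$. We first note:
\begin{equation}\label{eq:transv}
   \text{if $Q$ is an irreducible factor of $\Stab(x)$, then $D\varphi_Q$ is holomorphic and nonzero at $x$.}
\end{equation}
Indeed, $\VC/\Stab(x)\to\VC/W$ is a local isomorphism at $x$, so $D$ sends invariants of $\Stab(x)$ to functions that are holomorphic at $x$. Locally, $\Disc$ is a unit times the product of the discriminants of the factors $Q$. Each of these is $\varphi_Q^{\rk Q}$ plus monomials of higher total degree in the basic invariants of $Q$. By Theorem~\ref{theo:bessis}(i), $L_x$ vanishes at $0$ to order exactly $\sum_Q\rk Q$. This forces $D\varphi_Q(x)\neq0$ for each $Q$.

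\begin{lemm}\label{lemm:const}
The function $T$ takes the same value $T_0$ at all generic points of $\VC^g$.
\end{lemm}

\begin{proof}
Let $x$ be generic and $s$ an axial ray. Let $z(r)\in Y_x$ be a lift of the beginning of this ray, with $z(0)=x$. For small $r>0$, the element $w$ such that $wg$ fixes $z(r)$ is constant. It lies in $P$, since $wg$ also fixes $x$. So
\begin{equation}\label{eq:split}
   \theta(z(r))=\tr\big(a|_{\Fix(a^2)}\big)+\sum_Q\theta_Q,\qquad \theta_Q:=\tr\big(wa|_{V_Q}\big),
\end{equation}
where $Q$ runs over the irreducible factors of $P$ such that $aV_Q=V_Q$. By~\eqref{eq:theta}, it suffices to show that each $\theta_Q$ is independent of $x$.

Let $\rho:=(D\varphi_Q)|_E$, and let $z_Q(r)$ be the component of $z(r)$ in $V_Q\otimes\bC$. The basic invariants of $Q$ are $O(r)$ at $z_Q(r)$. So $r^{-1/h_Q}z_Q(r)$ tends to a vector $\xi_Q$ at which $\varphi_Q$ equals $\rho(x)e^{2i\pi s/N}\neq0$ and the other basic invariants vanish. Such a vector is a regular $e^{2i\pi/h_Q}$-eigenvector of a Coxeter element $c_Q$ of $Q$. It is fixed by $wg$, and this determines $w$ on $V_Q$. We draw two consequences.
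\begin{enumerate}[label=(\alph*)]
\item As $wg$ is antilinear, $wa$ conjugates $c_Q$ to its inverse. So it exchanges the eigenspaces of $c_Q$ with inverse eigenvalues, and $\theta_Q$ is its trace on $\ker(c_Q+1)$.
\item The $Q$-orbit of $\bR_{>0}\,\xi_Q$, hence $\theta_Q$, only depends on $\arg\rho(x)$. This argument takes at most two values, because $\varphi_Q(\xi_Q)=\varphi_Q(g\xi_Q)$ is a fixed multiple of its own complex conjugate.
\end{enumerate}
If $h_Q$ is odd, (a) gives $\theta_Q=0$. So assume that $h_Q$ is even.

The nongeneric points of $\VC^g$ form a finite union of real subspaces. By (b), it remains to see that $\arg\rho$ has the same limit on both sides of such a subspace of codimension $1$, at a general point $x_0$ of it. The group $\Stab(x_0)$ has rank $\rk P+1$. Let $Q'$ be its irreducible factor containing $Q$. If $Q'=Q$, then $\rho$ is continuous and nonzero at $x_0$ by~\eqref{eq:transv}, and we are done.

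Otherwise, $V_{Q'}\cap\Fix(a^2)$ is a line. Let $t$ be the corresponding coordinate on $E$. The map $a$ preserves $V_{Q'}$, and has no real eigenvalue on the orthogonal complement of this line in $V_{Q'}$. So $\rk Q'$ is odd. As $Q'$ has $\frac12h_{Q'}\rk Q'$ reflections, $h_{Q'}$ is even. Let $\psi_j$ be the basic invariants of $Q'$, including $\varphi_{Q'}$. By the chain rule,
\[
   D\varphi_Q=\sum_j(D\psi_j)\,\frac{\partial\varphi_Q}{\partial\psi_j}.
\]
By homogeneity, $\partial\varphi_Q/\partial\psi_j$ restricts on $E$ to a scalar multiple of $t^{h_Q-\deg\psi_j}$. For $\psi_j=\varphi_{Q'}$ this scalar is nonzero, by~\eqref{eq:transv} applied in the group $Q'$. The $D\psi_j$ are holomorphic at $x_0$, and $D\varphi_{Q'}(x_0)\neq0$ by~\eqref{eq:transv}. So near $x_0$, $\rho$ is a unit times $t^{h_Q-h_{Q'}}$. When we cross the subspace, $t$ changes sign. The exponent is even, so $\arg\rho$ has the same limit on both sides.
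\end{proof}

By Lemmas~\ref{lemm:jump} and~\ref{lemm:const}, we have $|T(x)-T_0|\leq d-e(x)$ for all $x\in\VC^g$. Lemma~\ref{lemm:orbits} then gives
\begin{equation}\label{eq:two}
   \kappa(g)\leq\tfrac12(d+T_0),\qquad \kappa(g')\leq\tfrac12(d-T_0).
\end{equation}
This proves~\eqref{eq:dim} when $a^2\in W$. It remains to deal with triality.

\begin{lemm}\label{lemm:triality}
If $g$ is antilinear and $a^2\notin W$, then $X^g$ is spherical.
\end{lemm}

\begin{proof}
Here $W$ has type $D_4$, and $a^2=w\delta$ where $\delta\in\Diag$ has order $3$. As $\det(a^2)=1$, we have $d\in\{0,2\}$. By Proposition~\ref{prop:embed}, $X^g$ embeds in the unit sphere of $\VC^g$. So there is nothing to prove unless $d=2$ and $X^g$ has an edge.

Up to conjugation by $W$, a general vector $y$ of the plane $\Fix(a^2)$ is dominant. Then $\delta y$ is dominant and lies in $Wy$, so both $\delta$ and $w$ fix $y$. As $y$ is general, $w$ fixes the whole plane, which is therefore $\Fix(\delta)$. This plane contains regular vectors, so $w=1$.

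The centralizer of $g^2=\delta$ in $W$ acts on $\Fix(\delta)$ as $I_2(6)$, and its mirrors are the intersections of $\Fix(\delta)$ with the reflecting hyperplanes of $W$. An endpoint $v$ of an edge of $X^g$ isn't interior to a facet of $X$, so it has a nontrivial stabilizer in $W$. Thus it is fixed by a unique reflection of $I_2(6)$. By uniqueness this reflection commutes with $g$, so it acts on the unit circle of $\VC^g$, exchanging the two sides of $v$. It follows that the union of the edges of $X^g$ is open and closed in this circle. So $X^g$ is the whole circle.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{theo:cm}]
Let $W$ be irreducible of rank at least $2$. Every automorphism lies in $G$ by Theorem~\ref{theo:aut}. So its fixed-point complex is spherical, by Proposition~\ref{prop:conn}, Lemma~\ref{lemm:linear}, \eqref{eq:two} and Lemma~\ref{lemm:triality}. The same is trivially true in rank $1$.

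If $W$ is reducible, $g$ permutes the factors of the join, by Proposition~\ref{prop:reducible}. Then $X^g$ is a join with one term for each cycle of factors. For a cycle of length $l$, this term is the fixed-point complex of $g^l$ on one of the factors. A join of spherical complexes is spherical, so $X^g$ is spherical in all cases.

Finally, let $F$ be a $g$-stable face. Its link in $X^g$ is the fixed-point complex of $g$ acting on its link in $X$. By Lemma~\ref{lemm:link} and the previous paragraph, it is spherical too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dim}]
Let $g$ be linear, or $g=w\SSS$. We first show that~\eqref{eq:dim} is an equality. Otherwise, Proposition~\ref{prop:conn} shows that $X^g$ is contractible. Then each automorphism commuting with $g$ has a fixed point on $X^g$, by the Lefschetz theorem. But a scalar other than $1$ has no fixed point on $X$, by Proposition~\ref{prop:embed}. We get a contradiction by using $\RRR$ if $g$ is linear, and $\RRR^{N/2}=-1$ if $N$ is even.

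Let $N$ be odd and $g=w\SSS$. Then $g'$ is conjugate to $g$, so we need $\kappa(g)\geq d/2$. As $h$ is odd, $W$ is $I_2(h)$ or $\mathfrak S_h$. In the first case, either $d=0$, or $d=2$ and $X^g$ is nonempty by Proposition~\ref{prop:conn}. In the second case, consider the faces whose vertices all have position $0$. They are fixed by $\SSS$, because $f_{(0)}c_\circ\in W_{\underline f}$. As a $W$-set, they identify with the chains of nonempty even subsets of $\{1,\dots,h\}$. If $w$ has $\ell_e$ even cycles and $\ell_o$ odd cycles, it fixes such a chain with $\ell_e+\frac12(\ell_o-1)=d/2$ elements.

This proves the first two formulas, and shows that $\kappa(w\SSS)=\frac12(d+T_0)$. To compute $T_0$, note that the axial rays are $0$ and $N/2$, with
\[
   \nu_0=-c_\circ,\quad\epsilon_0=-1,\qquad \nu_{N/2}=(-1)^{m+1}c_\bullet,\quad\epsilon_{N/2}=(-1)^{m+1}.
\]
We have $\tr c_\bullet=-\tr c_\circ=|\Pi_\circ|-|\Pi_\bullet|$. Let $\Theta$ be the sum $\sum_Q\theta_Q$ in~\eqref{eq:split} for the ray $0$. Passing to the opposite ray replaces $\xi_Q$ with $e^{i\pi/h_Q}\xi_Q$, up to the action of $Q$. This multiplies the antilinear map that fixes it by $c_Q$, so by (a) it changes $\Theta$ into $-\Theta$. From~\eqref{eq:theta} and~\eqref{eq:split}, we get:
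\[
   T_0=\begin{cases}
      \tr\big(w|_{\Fix(w^2)}\big) & \text{if $m$ is even,}\\
      |\Pi_\circ|-|\Pi_\bullet|+\Theta & \text{if $m$ is odd.}
   \end{cases}
\]
In the first case, $\frac12(d+T_0)=\dim\Fix(w)$. In the second case, each $Q$ in~\eqref{eq:split} has even rank, since $w$ has no real eigenvalue on $V_Q$. Among irreducible groups of even rank, only those of type $D$ have $-1$ as an eigenvalue of a Coxeter element. So $\Theta=0$ under our hypothesis.
\end{proof}

\section{Final remarks and perspective}\label{sec:final}

\begin{itemize}
\item Theorem~\ref{theo:cm} fails for the smallest noncyclic group. Take $W=\mathfrak S_4$, $m=1$, and the reflection of the hexagon through two opposite vertices. Its fixed faces only use the two short diagonals perpendicular to the axis. Each of them cuts off a triangle with one label. The faces that are also fixed by the transposition $(1\,2)$ are those where these labels are in $\{3,4\}$. They form two disjoint edges.

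\item Theorem~\ref{theo:cm} also fails for $\Gamma^{(m)}$. For $W=\mathfrak S_3$ and $m=2$, this complex is the graph on $\bZ/8\bZ$ where $j$ is adjacent to $j\pm1$ and $j+4$. The fixed-point set of $j\mapsto-j$ consists of the edge $\{0,4\}$ and the midpoint of $\{2,6\}$.

\item The conjecture on fixed points was made in~\cite{jv2} to explain the signs of $\Lambda$, the character of $\tilde H_{n-1}(X)$. By~\cite{bb} and Theorem~\ref{theo:cm}, we now have
\[
   \Lambda(g)=(-1)^{n-\kappa(g)}\cdot\rk\tilde H_{\kappa(g)-1}(X^g)
\]
for every automorphism $g$. Let $m$ be odd and $W$ not of type $D$ or $E$. By Theorem~\ref{theo:dim}, $(-1)^{|\Pi_\bullet|}\Lambda(w\SSS)$ is then $(-1)^{\ell(w^2)/2}$ times a nonnegative integer. For $\mathfrak S_k$, this sign is $(-1)^{\ell_e+(k-\ell_o)/2}$. It is the one that was observed experimentally for diagonal coinvariants in~\cite[Section~8.1]{jv2}. The identity $\Lambda\Sigma=\Delta$ conjectured there is not proved in the present work.
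\end{itemize}

\end{document}
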